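\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\rk{\operatorname{rk}}
\def\Hess{\operatorname{Hess}}
\def\Sym{\operatorname{Sym}}
\def\ann{\operatorname{Ann}}
\def\wt{\operatorname{wt}}

\begin{document}

\title{On the least rank of Hessians and mixed Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$ and $m$ we find the largest number of essential variables of a polynomial of degree $d$ whose Hessian matrix has rank $m$. For forms of degree $d$ in $n$ variables not defining a cone, we obtain explicit numbers $N(r,d)$ such that $n\geq N(r,d)$ forces the Hessian to have rank at least $r$, and rank $r$ occurs for $n=N(r,d)$. This determines the least rank of a Hessian up to one for all $n$ and $d$, and exactly among the forms whose polar image is a cone. We deduce that, among the Artinian Gorenstein algebras of socle degree $d$ and codimension at least $b+\binom{b+d-2}{d-1}$, the full Perazzo algebra minimizes simultaneously the ranks of all the mixed Hessians, that is, of all the multiplication maps by powers of a general linear form.
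\end{abstract}

\maketitle

\section*{Introduction}

If a form in $n$ variables defines a cone, then its Hessian matrix has rank less than $n$. Hesse \cite{He} believed the converse. Gordan and Noether \cite{GN} proved it for $n\leq 4$ and disproved it for $n\geq 5$, and Perazzo \cite{Pe} studied the cubic counterexamples; see \cite{CRS, GRu} and \cite[Chapter 7]{Ru} for modern accounts. These examples leave open a quantitative form of Hesse's problem: how many variables can a form of degree $d$ really involve, if its Hessian has rank $\rho$? Equivalently, how small can the polar image of a hypersurface be, if the hypersurface is not a cone? For $\rho\leq 4$ the answer follows from the classification results of \cite{GN, dBE, dB}.

The same question arises for the Lefschetz properties. Maeno and Watanabe \cite{MW} characterized the Strong Lefschetz property of an Artinian Gorenstein algebra through higher Hessians. Gondim and Zappal\`a \cite{GZ} introduced the mixed Hessians, which compute the rank of every multiplication map by a power of a linear form, hence the Jordan type \cite{CG}. Many algebras for which these ranks are not maximal have been constructed, for instance in \cite{Go, GZ}, and one would like to know how bad the failure can be. The corresponding problem for the Hilbert function goes back to Stanley's example $(1,13,12,13,1)$ in \cite{St}. It was solved asymptotically in \cite{MNZ}, and in \cite{BGIZ} the full Perazzo algebras were conjectured to have minimal Hilbert function.

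In this paper we treat these questions in every degree and in any number of variables. For $d\geq 2$, $b\geq 1$ and $e=\lfloor d/2\rfloor$ put
$$N(2b,d)=b+\binom{b+d-2}{d-1},\qquad N(2b+1,d)=N(2b,d)+\binom{b+e-2}{e-1}.$$
We prove that a polynomial of degree at most $d$ with Hessian of rank $m$ has at most $N(m+2,d)-2$ essential variables, and that this is sharp for all $m$ and $d$ (Theorem \ref{thm:polynomials}). For a form $f$ of degree $d$ in $n$ variables, not defining a cone, we prove that
$$n\geq N(r,d)\ \Longrightarrow\ \rk\Hess_f\geq r,$$
with rank $r$ attained for $n=N(r,d)$ (Theorem \ref{thm:forms}). For $n$ strictly between two consecutive thresholds two values remain possible for the least rank. We decide between them when the polar image is a cone, but not in general (see Remark \ref{rmk:gap}). Finally, if $n\geq N(2b,d)$, then all the mixed Hessians satisfy
$$\rk\Hess_f^{(i,j)}\geq\binom{b+i-1}{i}+\binom{b+j-1}{j},\qquad i,j\geq 1,\quad i+j\leq d,$$
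and the full Perazzo form attains all these bounds at once (Theorem \ref{thm:mixed}). For $i+j=d$ this is the inequality on Hilbert functions predicted in \cite{BGIZ}. The point here is that the bounds already hold for the images of the Lefschetz maps.

The proofs use no classification. We work with the fundamental forms of the polar image, in the sense of Griffiths and Harris \cite{GH}, and pass to a graded model similar to the Euler-symmetric varieties of Fu and Hwang \cite{FH}. The degree of $f$ is recorded by the solution of an equation $z=v+\nabla\varphi(z)$, familiar from the symmetric case of the Jacobian problem \cite{Zh}. We then apply Borel's fixed point theorem, as Draisma, Kraft and Kuttler \cite{DKK} did for spaces of nilpotent matrices. The fixed points turn out to be monomial, and they can be counted.

The paper is organized as follows. The first section fixes the notation and presents the extremal examples. In the second section we attach to a polynomial its system of leading forms and prove that it is admissible (Proposition \ref{prop:admissible}). In the third section we bound the dimension of an admissible system (Theorem \ref{thm:bound}) and settle the case of arbitrary polynomials. The fourth section deals with forms, and the last one with mixed Hessians.

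\section{Mixed Hessians and the extremal examples}

We work over $\C$. The bounds hold over any field of characteristic zero, since they concern ranks of matrices, and the coefficients of a polynomial generate a field which embeds in $\C$. Throughout, $V=\C^n$, $d\geq 2$ and $e=\lfloor d/2\rfloor$. The rank of a matrix of polynomials is its rank at a general point.

\subsection{Hessians and Artinian Gorenstein algebras}

\begin{defin}
A polynomial $f$ on $V$ is \emph{essential} if the directional derivative $\partial_af$ is non constant for every $0\neq a\in V$.
\end{defin}

A form of degree $d$ is essential if and only if it does not define a cone. We denote by $Z\subset V^*$ the closure of the image of the gradient map of $f$, so that $\dim Z=\rk\Hess_f$. For a form, $\P(Z)$ is the \emph{polar image}. It is a cone if $Z+\C u=Z$ for some $0\neq u\in V^*$.

Let $f$ be an essential form of degree $d$ and let $Q$ be the ring of differential operators with constant coefficients. Then $A=Q/\ann_Q(f)$ is a standard graded Artinian Gorenstein algebra of codimension $n$ and socle degree $d$, and all such algebras arise in this way.

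\begin{defin}[\cite{GZ}]
Let $i,j\geq 1$ with $i+j\leq d$, and let $(\alpha_k)$ and $(\beta_l)$ be bases of $A_i$ and $A_j$. The \emph{mixed Hessian} of order $(i,j)$ is $\Hess_f^{(i,j)}=[\alpha_k\beta_l(f)]$. We write $\rho_{i,j}$ for its rank, and $\rho=\rho_{1,1}=\rk\Hess_f$.
\end{defin}

If $L=\partial_p$ with $p\in V$, then $\alpha\beta L^{d-i-j}(f)=(d-i-j)!\,(\alpha\beta f)(p)$ for $\alpha\in A_i$ and $\beta\in A_j$. Since the pairing $A_j\times A_{d-j}\to A_d$ is perfect, for a general $L\in A_1$ we get, as in \cite[Theorem 2.4]{GZ},
\begin{equation}\label{eq:lefschetz}
\rho_{i,j}=\rk\big(L^{d-i-j}:A_i\to A_{d-j}\big).
\end{equation}

\subsection{The extremal examples}

For $h\geq 0$ we set
$$M(2h,d)=\binom{h+d-1}{h}-h-1,\qquad M(2h+1,d)=M(2h,d)+\binom{h+e-1}{h}-1.$$
Thus $M(2h,d)$ counts the monomials of degrees $2,\ldots,d-1$ in $h$ variables, and $M(2h+1,d)-M(2h,d)$ counts those of degrees $1,\ldots,e-1$. Multiplying the latter by a new variable we see that $M(2h+1,d)\leq M(2h+2,d)$. The numbers of the Introduction are
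$$N(r,d)=r+M(r-2,d),\qquad r\geq 2,$$
so they are strictly increasing in $r$.

\begin{ex}\label{ex:forms}
Let $I$ be a set of monomials of degree $d-1$ in $u_1,\ldots,u_b$ containing the pure powers, and let $J$ be a set of monomials of degree $e-1$. Consider
$$f=\sum_{\mu\in I}x_\mu\,\mu+u_1^{d-2e}\,Y^2,\qquad Y=\sum_{\nu\in J}y_\nu\,\nu .$$
The derivatives with respect to the $x_\mu$ and the $y_\nu$ are linearly independent and lie in $\C[u,Y]$. They generate a field of transcendence degree $b$ if $J=\emptyset$, and $b+1$ otherwise. The only term of $\partial f/\partial u_i$ involving one of the variables $x_{u_1^{d-1}},\ldots,x_{u_b^{d-1}}$ is $(d-1)u_i^{d-2}x_{u_i^{d-1}}$. Hence the $b$ derivatives $\partial f/\partial u_i$ are algebraically independent over that field. It follows that $f$ is essential, that its polar image is a cone, and that $\rho=2b$ or $\rho=2b+1$ according as $J$ is empty or not.

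Varying $I$ and $J$, we obtain rank $r$ in $n$ variables whenever $r\leq n\leq N(r,d)$. When $I$ consists of all the monomials and $J=\emptyset$, $f$ is called the \emph{full Perazzo form}; it has $N(2b,d)$ variables.
\end{ex}

\begin{ex}\label{ex:polynomials}
Take the form of Example \ref{ex:forms} with rank $r=m+2$ and $N(r,d)$ variables. Put $u_1=1$ and delete the resulting linear term $x_{u_1^{d-1}}$. The same argument shows that we obtain an essential polynomial of degree at most $d$ in $N(m+2,d)-2=m+M(m,d)$ variables, with Hessian of rank $m$.
\end{ex}

\section{The system of leading forms}

Let $W$ be a vector space with a non degenerate symmetric bilinear form $\langle\,,\rangle$. The gradient of a function $\varphi$ on $W$ is defined by $\langle\nabla\varphi,w\rangle=\partial_w\varphi$. Let $S=\bigoplus_{j\geq 2}S_j$, with $S_j\subset\Sym^jW^*$, be a finite dimensional graded space with basis $\varphi_1,\ldots,\varphi_s$. The equation
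\begin{equation}\label{eq:model}
z=v+\sum_{k=1}^sa_k\nabla\varphi_k(z),\qquad v\in W,\ a\in\C^s,
\end{equation}
can be solved degree by degree. It has a unique solution $z=z(v,a)\in W\otimes\C[[v,a]]$ without constant term.

\begin{defin}
We say that $S$ is \emph{$d$-admissible} if:
\begin{enumerate}
\item[(A1)] $\partial_wS_j\subset S_{j-1}$ for all $w\in W$ and $j\geq 3$;
\item[(A2)] the coordinates of $z(v,a)$ and the series $\varphi(z(v,a))$, for $\varphi\in S$, are polynomials in $(v,a)$ of total degree at most $d-1$.
\end{enumerate}
\end{defin}

The definition does not depend on the basis. Since $z(v,0)=v$, condition (A2) implies $S_j=0$ for $j\geq d$.

\begin{rmk}\label{rmk:null}
Let $S$ be $d$-admissible and let $W_0\subset W$ be a non degenerate subspace such that $\partial_wS=0$ for all $w\in W_0$. Then every $\varphi\in S$ depends only on the component in $W_0^\perp$, and $\nabla\varphi$ takes values in $W_0^\perp$. So \eqref{eq:model} splits, and $S$ is $d$-admissible on $W_0^\perp$.
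\end{rmk}

Now let $f$ be an essential polynomial of degree at most $d$ on $V$, with Hessian of rank $m$. For $x\in V$ let $H_x$ be the Hessian at $x$, seen as a bilinear form, and put
$$K_j(x)=\{a\in V\mid \partial_af-\partial_af(x)\ \text{vanishes to order at least $j$ at $x$}\}.$$
Then $K_1(x)=V$, $K_2(x)=\ker H_x$ and, since $f$ is essential, $K_d(x)=0$. Each $K_j(x)$ is the kernel of a matrix of polynomials in $x$. We fix a general point $p$, so that the $K_j$ are vector bundles near $p$, and we write $K=K_2(p)$. The space $W=V/K$ has dimension $m$, and $H_p$ is non degenerate on it.

For $j\geq 2$ and $a\in K_j(p)$, let $\varphi_a$ be the term of degree $j$ in the Taylor expansion of $\partial_af$ at $p$. The map $a\mapsto\varphi_a$ identifies $K_j(p)/K_{j+1}(p)$ with a space $S_j$ of forms of degree $j$ on $V$. We call $S=\bigoplus_{j\geq 2} S_j$ the \emph{system of leading forms} of $f$ at $p$. Note that
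$$\dim S=\dim K=n-m.$$

\begin{prop}\label{prop:admissible}
The elements of $S$ are functions on $W$, and $S$ is $d$-admissible.
\end{prop}

\begin{proof}
We begin with (A1). Extend $a\in K_j(p)$ to a local section $a(x)$ of $K_j$. Denoting by $D^if$ the tensor of the derivatives of order $i$, we have $D^{i+1}f(x)(a(x),\cdot)=0$ for $1\leq i\leq j-1$. Differentiating at $p$ in a direction $w$ we get
\begin{equation}\label{eq:derivative}
D^{i+2}f(p)(a,w,\cdot)+D^{i+1}f(p)(\partial_wa,\cdot)=0,\qquad 1\leq i\leq j-1.
\end{equation}
For $i\leq j-2$ the first summand vanishes, so $\partial_wa\in K_{j-1}(p)$. If $j\geq 3$, the equation for $i=j-1$ says that $\partial_w\varphi_a=-\varphi_{\partial_wa}\in S_{j-1}$.

For the other claims, translate $p$ to the origin and subtract from $f$ its terms of degree at most one. Identify $W$ with a complement of $K$, and choose a basis of $K$ adapted to the filtration by the $K_j(p)$. We obtain coordinates $(v,a)=(v,a_1,\ldots,a_s)$ on $V$ such that the quadratic part of $f$ is $\frac12\langle v,v\rangle$ and the leading forms $\varphi_k$ of the derivatives $\partial f/\partial a_k$ are a basis of $S$. Put $j_k=\deg\varphi_k$.

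Let $\zeta=\nabla_vf=v+(\text{terms of order}\geq 2)$. Near the origin $\zeta$ is a submersion onto an $m$-dimensional space, while the whole gradient map has constant rank $m$. Therefore
$$\partial f/\partial a_k=\Phi_k(\zeta)$$
for suitable holomorphic germs $\Phi_k$ on $W$. Comparing leading forms, $\varphi_k$ depends only on $v$ and is the leading form of $\Phi_k$.

Consider the Legendre transform $G=\langle\zeta,v\rangle+\sum_ka_k\Phi_k(\zeta)-f$. Since $df=\langle\zeta,dv\rangle+\sum_k\Phi_k(\zeta)\,da_k$, we have
$$dG=\Big\langle v+\sum_ka_k\nabla\Phi_k(\zeta),\,d\zeta\Big\rangle.$$
Hence, in the local coordinates $(\zeta,a)$, the function $G$ depends only on $\zeta$, and
\begin{equation}\label{eq:legendre}
\nabla G(\zeta)=v+\sum_ka_k\nabla\Phi_k(\zeta).
\end{equation}
Putting $a=0$ we see that $\nabla G(\zeta)=\zeta+(\text{terms of order}\geq2)$.

Now substitute $v\mapsto\varepsilon v$ and $a_k\mapsto\varepsilon^{2-j_k}a_k$, and set
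$$z_\varepsilon(v,a)=\varepsilon^{-1}\zeta(\varepsilon v,\varepsilon^{2-j_1}a_1,\ldots,\varepsilon^{2-j_s}a_s).$$
This is a polynomial in $(v,a)$ of degree at most $d-1$, with coefficients in $\C[\varepsilon,\varepsilon^{-1}]$. The same holds for $\varepsilon^{-j_k}\Phi_k(\varepsilon z_\varepsilon)$, which is obtained from $\partial f/\partial a_k$ in the same way. Equation \eqref{eq:legendre} becomes
$$\varepsilon^{-1}(\nabla G)(\varepsilon z_\varepsilon)=v+\sum_ka_k\,\varepsilon^{1-j_k}(\nabla\Phi_k)(\varepsilon z_\varepsilon).$$
This equation has coefficients in $\C[\varepsilon]$, the linear part of its left hand side is $z_\varepsilon$, and for $\varepsilon=0$ it reduces to \eqref{eq:model}. Solving it degree by degree we find that $z_\varepsilon$ has coefficients in $\C[\varepsilon]$ and that $z_0=z(v,a)$. Moreover, $\varepsilon^{-j_k}\Phi_k(\varepsilon z_\varepsilon)$ specializes to $\varphi_k(z_0)$. Thus $z_0$ and the $\varphi_k(z_0)$ are polynomials of degree at most $d-1$, which is (A2).
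\end{proof}

\section{A combinatorial bound}

Let $m=\dim W$, $h=\lfloor m/2\rfloor$ and $i'=m+1-i$. Choose coordinates $z_1,\ldots,z_m$ on $W$ such that $\langle z,w\rangle=\sum_iz_iw_{i'}$. The $i$-th coordinate of $\nabla\varphi$ is then $\partial\varphi/\partial z_{i'}$.

\subsection{Reduction to monomials}

\begin{defin}
A monomial of degree at least two is \emph{triangular} if $i+j\leq m$ whenever it is divisible by $z_iz_j$, the case $i=j$ included.
\end{defin}

A triangular monomial has at most one factor of index greater than $h$. So it is of exactly one of the following types, where $z^\alpha$ is a non constant monomial:
\begin{enumerate}
\item[(I)] $z^\alpha$, with $z^\alpha$ in the variables $z_1,\ldots,z_h$;
\item[(II)] $z_{i'}z^\alpha$, with $i\leq h$ and $z^\alpha$ in the variables $z_1,\ldots,z_{i-1}$;
\item[(III)] $z_{h+1}z^\alpha$, with $m=2h+1$ and $z^\alpha$ in the variables $z_1,\ldots,z_h$.
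\end{enumerate}

\begin{lema}\label{lema:monomial}
If $S$ is $d$-admissible, then there is a $d$-admissible system of the same dimension which is spanned by triangular monomials.
\end{lema}

\begin{proof}
Consider the product of Grassmannians parametrizing the graded spaces $S'$ with $\dim S'_j=\dim S_j$ for all $j$. Condition (A1) is closed. To see that (A2) is closed, solve $z=v+\nabla\varphi(z)$ for a variable $\varphi\in\bigoplus_{j=2}^{d-1}\Sym^jW^*$. Then (A2) says that the homogeneous components of degree at least $d$ in $(v,\varphi)$ of $z$ and of $\psi(z)$ vanish for all $v\in W$ and all $\varphi,\psi\in S'$, and these components are polynomial functions of $(v,\varphi,\psi)$.

Hence the $d$-admissible systems form a non empty projective set, which is stable under $SO(W)$. Let $B\subset SO(W)$ be the Borel subgroup preserving the spans of $z_1,\ldots,z_i$ for all $i$. By Borel's fixed point theorem \cite[Theorem 10.4]{Bo} we may assume that $S$ is stable under $B$. The diagonal torus $T\subset B$ acts on $z_i$ with weight $\epsilon_i$, where $\epsilon_{i'}=-\epsilon_i$ and $\epsilon_1,\ldots,\epsilon_h$ are independent.

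We first study $S_2$. For $\varphi\in S_2$ the gradient is a linear map $C$, and the solution of $z=v+aCz$ is $\sum_k a^kC^kv$. By (A2), $C$ is nilpotent. A quadric of weight zero is a combination of the $z_iz_{i'}$ and its gradient is diagonal, so $S_2$ contains no non zero quadric of weight zero. The other weights of $\Sym^2W^*$ have multiplicity one. Therefore $S_2$ is spanned by monomials $z_iz_j$ with $i+j\neq m+1$.

For $i\neq j$ and $i+j>m+1$, the Lie algebra of $B$ contains the derivation
$$D_{ij}=z_{i'}\frac{\partial}{\partial z_j}-z_{j'}\frac{\partial}{\partial z_i}.$$
Since $D_{ij}(z_iz_j)=z_iz_{i'}-z_jz_{j'}$ is non zero of weight zero, such a monomial $z_iz_j$ is not in $S_2$. Suppose that $z_j^2\in S_2$ with $j>j'$. If there is $l$ with $j'<l<j$, then $D_{l'j}(z_j^2)=2z_lz_j\in S_2$, which we have just excluded. So $m=2h$ and $j=h+1$. In this case $z_h^2\notin S_2$, because the gradient of $z_h^2+z_{h+1}^2$ is not nilpotent, and we interchange the coordinates $z_h$ and $z_{h+1}$. This is an isometry which normalizes $T$ and permutes the triangular quadratic monomials different from $z_h^2$. In all cases we may now assume that $S$ is stable under $T$ and that $S_2$ is spanned by triangular monomials.

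Let $\mu$ be a monomial occurring in some $\varphi\in S_k$, and let $z_iz_j$ divide $\mu$. Differentiating $\varphi$ with respect to $\mu/z_iz_j$ we obtain, by (A1), an element of $S_2$ in which $z_iz_j$ occurs. Hence $\mu$ is triangular.

Finally, a triangular monomial is determined by its degree and its weight. Indeed, type (II) and the index $i$ are detected by the negative coefficient of $\epsilon_i$, and types (I) and (III) are distinguished by comparing the degree with the sum of the coefficients. Since each $S_k$ is stable under $T$, it is spanned by monomials.
\end{proof}

\subsection{Counting the monomials}

\begin{thm}\label{thm:bound}
If $S$ is $d$-admissible on a space of dimension $m$, then $\dim S\leq M(m,d)$.
\end{thm}

\begin{proof}
By Lemma \ref{lema:monomial} we may assume that $S$ has a basis $\mathcal M$ of triangular monomials. Equation \eqref{eq:model} reads
$$z_i=v_i+\sum_{\mu\in\mathcal M}a_\mu\frac{\partial\mu}{\partial z_{i'}}(z),\qquad i=1,\ldots,m.$$
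All the coefficients of its solution are non negative, so no cancellation can occur. Let $\delta_i$ be the degree of the polynomial $z_i(v,a)$, and define the weight of a monomial by $\wt(z^\alpha)=\sum_l\alpha_l\delta_l$. By (A2) and the absence of cancellations, for all $i$ and all $\mu\in\mathcal M$ we have
\begin{equation}\label{eq:weights}
1\leq\delta_i\leq d-1,\qquad\wt(\mu)\leq d-1,\qquad \delta_i\geq 1+\wt(\mu/z_{i'})\ \text{ if }z_{i'}\mid\mu .
\end{equation}

We map the elements of $\mathcal M$ of types (I) and (II) to monomials in $z_1,\ldots,z_h$ by
$$z^\alpha\mapsto\prod_lz_l^{\delta_l\alpha_l},\qquad\qquad z_{i'}z^\alpha\mapsto z_i\prod_{l<i}z_l^{\delta_l\alpha_l}.$$
In the first case the image has degree $\wt(z^\alpha)$, which lies between $2$ and $d-1$. In the second case it has degree $1+\wt(z^\alpha)$, and \eqref{eq:weights} gives $2\leq 1+\wt(z^\alpha)\leq\delta_i\leq d-1$.

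The map is injective. In the first case the exponent of each $z_l$ is a multiple of $\delta_l$. In the second case this fails exactly for $l=i$, since the exponent is $1$ and $\delta_i\geq 2$. So the image determines the type, the index $i$ and $\alpha$. Therefore $\mathcal M$ has at most $M(2h,d)$ elements of types (I) and (II).

Let $m=2h+1$ and let $z_{h+1}z^\alpha\in\mathcal M$ be of type (III). Since $(h+1)'=h+1$, from \eqref{eq:weights} we get
$$\delta_{h+1}\geq1+\wt(z^\alpha),\qquad \delta_{h+1}+\wt(z^\alpha)\leq d-1.$$
Hence $1\leq\deg z^\alpha\leq\wt(z^\alpha)\leq e-1$, and there are at most $M(2h+1,d)-M(2h,d)$ such monomials.
\end{proof}

\begin{thm}\label{thm:polynomials}
Let $f$ be an essential polynomial of degree at most $d$ in $n$ variables, with Hessian of rank $m$. Then
$$n\leq m+M(m,d)=N(m+2,d)-2.$$
Equality occurs for every $m\geq 1$ and $d\geq 2$.
\end{thm}

\begin{proof}
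The system of leading forms has dimension $n-m$, so the inequality follows from Proposition \ref{prop:admissible} and Theorem \ref{thm:bound}. Equality holds in Example \ref{ex:polynomials}.
\end{proof}

\section{Forms with Hessian of small rank}

From now on $f$ is an essential form of degree $d$ in $n\geq 2$ variables, $p$ is a general point, and $S$ is the system of leading forms at $p$, on the space $W=V/K$ of dimension $\rho$. By Euler's formula,
\begin{equation}\label{eq:euler}
H_p(p,a)=(d-1)\,\partial_af(p),\qquad H_p(p,p)=d(d-1)f(p)\neq 0.
\end{equation}
In particular $\partial_af(p)=0$ for $a\in K$. In view of Remark \ref{rmk:null}, we look for directions on which $S$ does not depend.

\begin{lema}\label{lema:euler}
We have $\partial_pS=0$.
\end{lema}

\begin{proof}
Let $a\in K_j(p)$ with $j\geq 2$, and let $\psi=\partial_af$. Euler's formula at the point $p+w$ reads
$$(\partial_p\psi)(p+w)+(\partial_w\psi)(p+w)=(d-1)\psi(p+w).$$
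The last two terms have order at least $j$ in $w$. Hence the part of degree $j-1$ of the first term, which is $\partial_p\varphi_a$, vanishes.
\end{proof}

\begin{lema}\label{lema:cone}
Suppose that $Z+\C u=Z$ with $0\neq u\in V^*$. Then there is $w_0\in V$ with $H_p(w_0,\cdot)=u$. Moreover $\partial_{w_0}S=0$, and $p$ and $w_0$ span a non degenerate plane in $W$.
\end{lema}

\begin{proof}
For a general $x$, the tangent space to $Z$ at $\nabla f(x)$ is the image of $H_x$, that is, the annihilator of $K_2(x)$. It contains $u$. So $w_0$ exists and $u$ vanishes on $K_2(x)$.

Let $a(x)$ be a local section of $K_2$. Then $u(a(x))=0$, and \eqref{eq:derivative} with $i=1$ gives, for every $w$,
$$D^3f(p)(a,w,w_0)=-H_p(\partial_wa,w_0)=-u(\partial_wa)=0.$$
Thus $\partial_{w_0}S_2=0$. If $\varphi\in S_j$, then by (A1) all the derivatives of order $j-2$ of $\partial_{w_0}\varphi$ vanish, so $\partial_{w_0}\varphi=0$.

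By \eqref{eq:euler}, the Gram determinant of $p$ and $w_0$ is $d(d-1)f(p)\,u(w_0)-u(p)^2$. This is a rational function of $p$. We suppose that it vanishes identically and look for a contradiction.

The gradient map is a submersion from a small neighborhood of $p$ onto a smooth open set $\Omega\subset Z$, and we may assume that its fibers are connected. Writing $z=\nabla f(x)$, Euler's formula gives $x\cdot dz=(d-1)\,df$. Hence $f=g(z)$ for a holomorphic function $g$ on $\Omega$, and
\begin{equation}\label{eq:fiber}
x|_{T_zZ}=(d-1)\,dg_z .
\end{equation}
The fiber over $z$ has the same dimension as the affine subspace of $V$ defined by \eqref{eq:fiber}, so it is open in it. Since $\nabla f$ is a polynomial map, $\nabla f(x)=z$ for \emph{every} $x\in V$ satisfying \eqref{eq:fiber}.

From \eqref{eq:fiber} we get $u(x)=(d-1)\,\partial_ug$. The differential of $\nabla f$ sends $w_0$ to $u$, so $u(w_0)=(d-1)\,\partial_u^2g$. Our assumption becomes
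$$d\cdot g\,\partial_u^2g=(\partial_ug)^2.$$
Let $t$ be a branch of $g^{1/d}$ and put $\eta=t^{d-1}$. The last equation means that $\partial_u^2\eta=0$. Thus, for small $s$,
$$\eta(z+su)=\eta(z)+s\beta(z),$$
where $\beta=\partial_u\eta$ does not vanish, because $u(p)\neq 0$.

Fix $z\in\Omega$ and choose $x_0,x_1\in V$ restricting to $d\eta_z$ and $d\beta_z$ on $T_zZ=T_{z+su}Z$. Since $(d-1)\,dg=d\cdot t\,d\eta$, the point $d\cdot t(z+su)\,(x_0+sx_1)$ satisfies \eqref{eq:fiber} at $z+su$. By homogeneity we obtain
$$d^{\,d-1}\big(\eta(z)+s\beta(z)\big)\,\nabla f(x_0+sx_1)=z+su.$$
Both sides are polynomials in $s$, so the identity holds for all $s$. Taking $s=-\eta(z)/\beta(z)$ we find $z\in\C u$. Hence $Z\subset\C u$, which is impossible since $f$ is essential and $n\geq2$.
\end{proof}

\begin{thm}\label{thm:forms}
Let $f$ be a form of degree $d\geq 2$ in $n\geq 2$ variables, not defining a cone, with Hessian of rank $\rho$.
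\begin{enumerate}
\item If $n\geq N(r,d)$, then $\rho\geq r$.
\item If the polar image of $f$ is a cone, then $\rho\geq 2$ and $n\leq N(\rho,d)$.
\end{enumerate}
For all $r\geq 2$ and $d\geq 2$ there is such a form with $n=N(r,d)$ and $\rho=r$ whose polar image is a cone.
\end{thm}

\begin{proof}
By \eqref{eq:euler}, Lemma \ref{lema:euler} and Remark \ref{rmk:null}, $S$ is $d$-admissible on a space of dimension $\rho-1$. Theorem \ref{thm:bound} gives
$$n\leq\rho+M(\rho-1,d)=N(\rho+1,d)-1.$$
Since $N(r,d)$ is increasing in $r$, this proves (1).

If the polar image is a cone, then by Lemmas \ref{lema:euler} and \ref{lema:cone}, $S$ is $d$-admissible on a space of dimension $\rho-2$. Hence $n\leq\rho+M(\rho-2,d)=N(\rho,d)$. The last claim is Example \ref{ex:forms}.
\end{proof}

Combining the theorem with Example \ref{ex:forms} we get the following.

\begin{cor}\label{cor:least}
Let $\rho(n,d)$ be the least rank of the Hessian of an essential form of degree $d$ in $n$ variables.
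\begin{enumerate}
\item If $n=N(r,d)$, then $\rho(n,d)=r$.
\item If $N(r,d)<n<N(r+1,d)$, then $r\leq\rho(n,d)\leq r+1$. Among the forms whose polar image is a cone, the least rank is $r+1$.
\item For fixed $d\geq 3$ and $n\to\infty$ we have $\rho(n,d)\sim 2\,\big((d-1)!\,n\big)^{1/(d-1)}$.
\end{enumerate}
\end{cor}

\begin{rmk}\label{rmk:gap}
We expect that $n\leq N(\rho,d)$ holds with no hypothesis on the polar image, but we have not proved it. For $\rho\leq 4$ it follows from \cite{GN, dB}. For cubics and $\rho$ even it follows from Theorem \ref{thm:forms}(1), because $N(2b+1,3)=N(2b,3)+1$. Note that Theorem \ref{thm:forms}(1) alone does not contain the theorem of Gordan and Noether for $n=4$.
\end{rmk}

\section{Mixed Hessians and the Lefschetz properties}

We keep the notation of the previous section and we put $s_j=\dim S_j$.

\begin{lema}\label{lema:ranks}
For $i,j\geq 1$ with $i+j\leq d$ we have
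$$\rho_{1,j}=\rho+s_2+\cdots+s_j,\qquad\qquad\rho_{i,j}\geq\rho_{1,i}+\rho_{1,j}-\rho.$$
\end{lema}

\begin{proof}
A vector $a\in V=A_1$ is in the kernel of $\Hess_f^{(1,j)}(p)$ if and only if all the derivatives of order $j$ of $\partial_af$ vanish at $p$. Since $\partial_af$ is a form of degree $d-1\geq j$, by Euler's formula its derivatives of lower order then vanish too. So the kernel is $K_{j+1}(p)$, and the first claim follows.

For a general $L\in A_1$ consider the multiplications by powers of $L$
$$A_1\xrightarrow{\ F_1\ }A_i\xrightarrow{\ F_2\ }A_{d-j}\xrightarrow{\ F_3\ }A_{d-1}.$$
The Frobenius inequality gives $\rk F_2+\rk F_3F_2F_1\geq\rk F_3F_2+\rk F_2F_1$. By \eqref{eq:lefschetz} this is the second claim.
\end{proof}

We recall Macaulay's theorem \cite[Section 4.2]{BH}. The Hilbert function $H$ of a standard graded algebra satisfies $H(k+1)\leq H(k)^{\langle k\rangle}$, where $a\mapsto a^{\langle k\rangle}$ is a strictly increasing function on the non negative integers, and $\binom{l}{k}^{\langle k\rangle}=\binom{l+1}{k+1}$.

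\begin{thm}\label{thm:mixed}
Let $A=Q/\ann_Q(f)$ be a standard graded Artinian Gorenstein algebra of socle degree $d\geq 3$ and codimension
$$n\geq b+\binom{b+d-2}{d-1},\qquad b\geq 1.$$
Then, for a general $L\in A_1$ and for all $i,j\geq 1$ with $i+j\leq d$,
$$\rk\Hess_f^{(i,j)}=\rk\big(L^{d-i-j}:A_i\to A_{d-j}\big)\geq\binom{b+i-1}{i}+\binom{b+j-1}{j}.$$
For the full Perazzo form on $u_1,\ldots,u_b$ all these inequalities are equalities.
\end{thm}

\begin{proof}
By Theorem \ref{thm:forms}(1), $c=\rho-2b$ is non negative. For $2\leq k\leq d-1$ put
$$t_k=\binom{b+k-2}{k},\qquad c_k=t_k-s_k.$$
We have $t_2+\cdots+t_i=\binom{b+i-1}{i}-b$ for $1\leq i\leq d-1$. Since $s_2+\cdots+s_{d-1}=n-\rho$, the hypothesis on $n$ gives
\begin{equation}\label{eq:total}
c_2+\cdots+c_{d-1}\leq c.
\end{equation}

By (A1), the space $\C\oplus W^*\oplus S$ is closed under differentiation, so it is the inverse system of a standard graded algebra. Hence $s_{k+1}\leq s_k^{\langle k\rangle}$ for $k\geq 2$. As $t_k^{\langle k\rangle}=t_{k+1}$ and Macaulay's function is strictly increasing, we obtain
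\begin{equation}\label{eq:growth}
c_k>0\ \Longrightarrow\ c_{k+1}\geq c_k,\qquad 2\leq k\leq d-2.
\end{equation}

Let $C_i=c_2+\cdots+c_i$, with $C_1=0$. We claim that
$$C_i\leq\frac{i-1}{d-2}\,c,\qquad 1\leq i\leq d-1.$$
This is clear if $C_i\leq 0$. Otherwise some $k\leq i$ satisfies $c_k\geq C_i/(i-1)>0$. By \eqref{eq:growth}, $c_l\geq C_i/(i-1)$ for all $l>i$. Then \eqref{eq:total} yields
$$c\geq C_i+(d-1-i)\frac{C_i}{i-1}=\frac{d-2}{i-1}\,C_i,$$
as claimed. Since $i+j\leq d$, it follows that $C_i+C_j\leq c$. By Lemma \ref{lema:ranks},
\begin{align*}
\rho_{i,j}&\geq\rho+(s_2+\cdots+s_i)+(s_2+\cdots+s_j)\\
&=\rho-2b-C_i-C_j+\binom{b+i-1}{i}+\binom{b+j-1}{j},
\end{align*}
and the inequality follows.

The full Perazzo form is linear in the variables $x_\mu$. So its algebra is bigraded, with $A_k=A_{(0,k)}\oplus A_{(1,k-1)}$, and
$$\Hess_f^{(i,j)}=\left[\begin{array}{cc}\ast&\ast\\ \ast&0\end{array}\right],$$
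where the zero block corresponds to $A_{(1,i-1)}\times A_{(1,j-1)}$. The rank of this matrix is at most $\dim A_{(0,i)}+\dim A_{(0,j)}\leq\binom{b+i-1}{i}+\binom{b+j-1}{j}$.
\end{proof}

\begin{ex}
Let $d=4$ and $b=3$. For every Artinian Gorenstein algebra of socle degree $4$ and codimension at least $13$, and a general linear form $L$, the map $L^2:A_1\to A_3$ has rank at least $6$, the map $L:A_1\to A_2$ has rank at least $9$, and $\dim A_2\geq 12$. The three values are attained by the algebra of Stanley with Hilbert vector $(1,13,12,13,1)$.
\end{ex}

\begin{cor}
Fix $d\geq 3$ and $1\leq i\leq j$ with $i+j\leq d$. As $n\to\infty$, the least rank of $\Hess_f^{(i,j)}$ over the essential forms of degree $d$ in $n$ variables is asymptotic to
$$\frac{\kappa}{j!}\,\big((d-1)!\,n\big)^{j/(d-1)},$$
where $\kappa=2$ if $i=j$ and $\kappa=1$ if $i<j$.
\end{cor}

\begin{proof}
Choose $b$ with $N(2b,d)\leq n<N(2b+2,d)$, so that $b\sim((d-1)!\,n)^{1/(d-1)}$. The lower bound is Theorem \ref{thm:mixed}. For the upper bound take, for large $n$, a form of Example \ref{ex:forms} in $n$ variables built on $u_1,\ldots,u_{b+1}$ with $J=\emptyset$, and use the block decomposition above.
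\end{proof}

\end{document}
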